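\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\leff}{\lambda_{\mathrm{eff}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A short proof of Badziahin's effective bounds for cubic irrationals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Badziahin's explicit lower bound for rational
approximations to the largest root of $x^3-tx^2-a$, and of his sharper
asymptotic bound. The continued fraction and the study of its
convergents are replaced by one coefficient of a power of a quadratic
trinomial. The resulting exponents are smaller. The explicit one improves
on Liouville's theorem for $|t|\ge 32.2a^{4/3}$ and the asymptotic one
for $|t|\ge 7.5a^{4/3}$, where Badziahin has the constants $86.58$ and
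$19.71$. We also correct two slips in the original statement.
\end{abstract}

{\footnotesize{\em Keywords}: cubic irrationals, effective irrationality
exponent, Lagrange inversion

Math Subject Classification 2020: 11J68, 11J82}

\section{Introduction}

Let $x$ be a real irrational number. Its effective irrationality exponent
satisfies $\leff(x)\le\nu$ if for each $\nu'>\nu$ one can compute a bound
for the denominators of all solutions of
$$
\left|x-\frac pq\right|<q^{-\nu'}.
$$
Dirichlet's theorem forces $\nu\ge2$. For algebraic $x$, Roth~\cite{roth}
proved that there are finitely many solutions whenever $\nu'>2$, but his
proof does not bound them. Liouville's inequality gives $\leff(x)\le3$
for cubic $x$, and any improvement of it bounds the solutions of the
associated Thue equations.

The strongest known improvements apply to special families. Many come from
the hypergeometric method of Thue and Siegel, which was developed by
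Baker~\cite{baker} and Chudnovsky~\cite{chud}. Roots of $x^3+px+q$ with
large $|p|$ were treated by Bombieri, van der Poorten and
Vaaler~\cite{bpv}, and then by Wakabayashi~\cite{wak} through Pad\'e
approximation. Voutier~\cite{voutier} gave a general form of the method.
It presents $x$ as a M\"obius image of a radical over a quadratic field,
and it needs bounds for the values, remainders and denominators of
hypergeometric polynomials.

Badziahin~\cite{bad} considered the equation $x^3-tx^2-a=0$. He obtained
an explicit inequality which beats Liouville's for $|t|>86.58a^{4/3}$,
and an asymptotic one which does so for $|t|>19.71a^{4/3}$. His proof
starts from a continued fraction found in~\cite{bad_cf}. It locates the
common factors of the numerators and denominators of the convergents by a
case analysis of matrix products modulo primes, and then estimates the
denominators from both sides.

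In this paper we derive both results from the numbers
$$
H_m=[u^m]\,(1-wu+yu^2)^{-m-1},\qquad y=x/t,\quad w=\sqrt{3y+1},
$$
where $[u^m]$ denotes the coefficient of $u^m$. After normalisation they
are small linear forms in $1$ and $y$. Lagrange inversion gives their
recurrence, the binomial theorem gives their arithmetic, and Cauchy's
inequality gives their size. The asymptotic result also uses the prime
number theorem. No result of~\cite{bad,bad_cf} is needed.

The strategy is that of the hypergeometric method. Up to normalisation,
the recurrence~\eqref{rec} is Thue's recurrence for the Pad\'e
approximants of a cube root, see~\cite[Lemma~3.1]{voutier}.
Lemma~\ref{lem_folk} is folklore, see~\cite[Lemma~6.1]{voutier}. The idea
of removing primes that lie in a union of intervals is
Chudnovsky's~\cite{chud}, and essentially the same intervals as ours occur
in~\cite{bad}. The simplification comes from writing the remainder, rather
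than the approximants, as a polynomial in $y$ with multinomial
coefficients. We do not know of an earlier use of this formula for the
problem. We do not claim that the improved exponents are beyond the reach
of~\cite{chud,voutier}.

\section{Preliminaries and main results}

Throughout, $t$ and $a$ are integers with $|t|^3>12a>0$, the polynomial
$X^3-tX^2-a$ is irreducible, and $x$ is its root of largest absolute
value. We write $\|\cdot\|$ for the distance to the nearest integer. The
letter $\ell$ always denotes a prime.

We first recall the constants of~\cite{bad}. Put
$$
g_1=\gcd(t^2,3a),\quad g_2=\gcd(t,3a/g_1),\quad t_1=\frac t{g_2},\quad
t_2=\frac{t^2}{g_1},\quad a^*=\frac{3a}{g_1g_2}.
$$
Let $\sigma_3=v_3(a^*)$ and $\sigma_\ell=\max\{1,v_\ell(a^*)\}$ for
$\ell\ge5$, where $v_\ell$ is the $\ell$-adic valuation. Let
$\varepsilon=1$ for even $a^*$ and $\varepsilon=7/8$ for odd $a^*$. The
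number denoted by $2^{7/4}ec_1$ in~\cite{bad} is
\begin{equation}\label{def_K}
K=2^{\varepsilon}\exp\Big(-\sum_{\ell\ge3}
\frac{\log \ell}{\ell^{\sigma_\ell}(\ell-1)}\Big).
\end{equation}
Define
\begin{align*}
c_6&=\frac{\sqrt{64t_1t_2+270a^*}}{K},&
c_7&=\frac{16t_1t_2+9a^*}{9a^*c_6}&&\text{if } t>0,\\
c_6&=\frac{\sqrt{64|t_1t_2|-54a^*}}{K},&
c_7&=\frac{16(|t_1t_2|-3a^*)}{9a^*c_6}&&\text{if } t<0.
\end{align*}
The remaining constants require $c_7>1$ in order to be defined:
$$
\lambda=\frac{\log c_6}{\log c_7},\qquad
\tau=\frac{g_2(\log c_7)^{1/2}}{8c_6^8(8|t_1|)^\lambda}.
$$
The main theorem of~\cite{bad}, in corrected form, reads as follows.

\begin{theorem}\label{th1}
Let $c_7>1$. Every integer $q\ge c_7^4/(8|t_1|)$ satisfies
\begin{equation}\label{main}
g_2\left\|\frac{qx}{g_2}\right\|>
\tau q^{-\lambda}\big(\log(8|t_1|q)\big)^{-\lambda-1/2},
\end{equation}
and $\leff(x)\le1+\lambda$. The left hand side of~\eqref{main} may be
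replaced by $\|qx\|$ if $g_2=1$, or if $|t|\ge32.2a^{4/3}$, or if $q$ is
sufficiently large.
\end{theorem}

Inequality~\eqref{main} is the one that the proof in~\cite{bad} arrives
at. The statement printed there has $\|qx\|$ on the left for all $t$ and
$a$, and has $\lambda$ in place of $1+\lambda$. An example in
Section~\ref{sec_an} shows that both corrections are necessary. The last
sentence of Theorem~\ref{th1} recovers the printed inequality in the
whole range $|t|>86.58a^{4/3}$ announced in~\cite{bad}.

The second theorem of~\cite{bad} needs the same shift by $1$. Put
$$
\gamma=\exp\sum_{i\ge1}\frac1{i(3i-1)}=2.098\ldots
$$

\begin{theorem}\label{th2}
If $\gamma c_7>1$, then
$\displaystyle\leff(x)\le1+\frac{\log(c_6/\gamma)}{\log(\gamma c_7)}$.
\end{theorem}

We deduce both theorems from a stronger one with simpler constants. Let
$k=1$ if $3\mid a^*$ and $k=3$ otherwise, and consider the integers
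$b=ka^*/3$ and $D=kt_1t_2$. Since $k\mid g_1g_2$, we have $1\le b\le a$.
The number $y=x/t$ satisfies
$$
y^3-y^2=z,\qquad\text{where}\quad z=\frac a{t^3}=\frac bD.
$$
In particular $|D|>12b$. Put
$$
E=\frac{16(|D|-7b)}{(27b)^2},\qquad
Q=\begin{cases}16D+162b&\text{if }t>0,\\
16|D|-54b&\text{if }t<0.\end{cases}
$$

\begin{theorem}\label{th3}
Let $E>1$ and $\mu=\log Q/\log E$. Then
\begin{itemize}
\item[\rm(a)] $\|qy\|>q^{-\mu}/(14Q^2)$ for all integers $q\ge1$;
\item[\rm(b)] $\leff(x)\le1+\log(Q/\gamma^2)/\log(\gamma^2E)$.
\end{itemize}
\end{theorem}

\section{Analysis of the results}\label{sec_an}

Here we show that Theorem~\ref{th3} implies Theorems~\ref{th1}
and~\ref{th2}. Its own proof, in Sections~\ref{sec_forms}--\ref{sec_exp},
does not use this section.

We first find when Theorem~\ref{th3} beats Liouville's bound. The
condition is $Q<\beta^6E^2$, with $\beta=1$ in part~(a) and
$\beta=\gamma$ in part~(b). Since $Q\le16|D|(1+11|z|)$, it holds if
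$$
\frac{|D|}{b^4}>\frac{3^{12}}{16\beta^6}\cdot\frac{1+11|z|}{(1-7|z|)^2}.
$$
If $|t|\ge\rho a^{4/3}$, then $|D|/b^4=|t|^3/(ab^3)\ge\rho^3$ and
$|z|\le\rho^{-3}$. For $\beta=1$ and $\rho=32.2$ the condition follows
from $33386>33241$. For $\beta=\gamma$ and $\rho=7.5$ it follows from
$421>415$. In both ranges $E>1$.

\begin{lemma}\label{lem_comp}
One has $Q<c_6^2$. If $c_7>1$, then also $E>c_7^2$, and hence
$\mu<\lambda$.
\end{lemma}

\begin{proof}
By~\eqref{def_K}, $K^2<4/k$. For $t<0$ this gives $c_6^2>16|D|-41b>Q$.
Also $27bc_6c_7=16|D|-144b$ is positive and less than $c_6^2$. Therefore
$(27bc_7)^2<16|D|-144b<(27b)^2E$.

For $t>0$ we get $c_6^2>16D+202b>Q$ and $27bc_6c_7=16D+27b$, so
$$
(27bc_7)^2<\frac{(16D+27b)^2}{16D+202b}
=16D-148b+\frac{(175b)^2}{16D+202b}.
$$
If $c_7>1$, the inequality forces $16D+27b>729b$. The last fraction is
then less than $36b$, and so $(27bc_7)^2<16D-112b=(27b)^2E$.
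\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Put $N=8|t_1|q$, so that $N\ge c_7^4$. The right hand side
of~\eqref{main} is
$$
\frac{g_2}{8c_6^8}\left(\frac{\log c_7}{\log N}\right)^{1/2}
(N\log N)^{-\lambda}\le\frac{g_2}{16c_6^8}\,(|t_1|q)^{-\lambda}.
$$
As $x=g_2t_1y$, Theorem~\ref{th3}(a) and Lemma~\ref{lem_comp} give
$$
\left\|\frac{qx}{g_2}\right\|>\frac{(|t_1|q)^{-\mu}}{14c_6^4},\qquad
\|qx\|>\frac{(g_2|t_1|q)^{-\mu}}{14c_6^4}.
$$
Since $\mu<\lambda$, the first bound implies~\eqref{main} and the second
implies $\leff(x)\le1+\lambda$. The second also allows $\|qx\|$ on the
left of~\eqref{main} whenever $g_2^{1+\mu}\le c_6^4q^{\lambda-\mu}$. This
is clear for $g_2=1$ and for large $q$. If $|t|\ge32.2a^{4/3}$, then
$\mu<2$, and $g_2^{1+\mu}\le(3a)^3<|t|^3/a\le|D|<Q<c_6^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
For $c_7>1$ combine Theorem~\ref{th3}(b) with Lemma~\ref{lem_comp}. For
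$c_7\le1$ note that $c_6^2>Q>138>\gamma^6$, whence
$c_6/\gamma>(\gamma c_7)^2$. The claimed bound then exceeds $3$ and
follows from Liouville's theorem.
\end{proof}

\noindent{\bf Remark.} To see that the corrections are needed, take
$t=10^6h$ and $a=10^{12}h^3$ with a positive integer $h$. The number $x$
is cubic, because $t/x$ is a root of $X^3+10^6X-10^6$, whose only real
root lies in $(0,1)$. Here $g_2=h$, $t_1=10^6$, $t_2=1$ and $a^*=3$. Thus
$c_6$, $c_7\approx90$ and $\lambda\approx1.95$ do not depend on $h$, while
$\tau$ is proportional to $h$. For a fixed admissible $q$ and large $h$,
the right hand side of~\eqref{main} exceeds $1/2$, so it cannot be a lower
bound for $\|qx\|$. Also, $\leff(x)\le\lambda$ would contradict
Dirichlet's theorem.

\section{Linear forms in $1$ and $y$}\label{sec_forms}

From now on $E>1$. Then $|D|>7b+45b^2$, so $|z|<1/52$. The polynomial
$Y^3-Y^2-z$ changes sign on $(0.97,1.03)$ and so has a root there. The sum
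and the product of the other two roots are less than $0.03$ in absolute
value, so those roots lie in the disc $|Y|<1/2$. Hence the first root is
$y$, and $\delta:=|y-1|=|z|/y^2$ satisfies
\begin{equation}\label{delta}
\delta<0.03,\qquad \delta\le\frac{|z|}{(1-\delta)^2}\le\frac76|z|.
\end{equation}
Put
$$
w=\sqrt{3y+1},\qquad s=w^3-3w=w(3y-2),\qquad \kappa=\frac{27z}{4+27z}.
$$
Then $s^2=(3y+1)(3y-2)^2=4+27z$ is rational, and $s^2-4=\kappa s^2$. For
$m\ge0$ define
$$
H_m=[u^m]\,(1-wu+yu^2)^{-m-1},\qquad
L_m=(3y-2)\Big(\frac{y-1}s\Big)^mH_m .
$$

\begin{lemma}\label{lem_rec}
One has $L_0=3y-2$, $L_1=2y-2$ and, for $m\ge1$,
\begin{equation}\label{rec}
(m+1)L_{m+1}=(2m+1)L_m-\Big(m-\frac1{9m}\Big)\kappa L_{m-1}.
\end{equation}
\end{lemma}

\begin{proof}
The initial values follow from $H_0=1$ and $H_1=2w$. Let $W(S)$ be the
local inverse of $S=W^3-3W$ with $W(s)=w$. From $3(W^2-1)W'=1$ and
$S^2-4=(W^2-4)(W^2-1)^2$ we get $9(S^2-4)(W')^2=W^2-4$. Differentiating
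gives Chebyshev's equation $(S^2-4)W''+SW'-W/9=0$. After $m$ more
differentiations we obtain, at $S=s$,
\begin{equation}\label{ode}
\kappa s^2W^{(m+2)}(s)+(2m+1)sW^{(m+1)}(s)
+\Big(m^2-\frac19\Big)W^{(m)}(s)=0.
\end{equation}
For $v=W-w$ we have $S-s=v\varphi(v)$, where $\varphi(v)=9y+3wv+v^2$. The
Lagrange inversion formula~\cite[Theorem~5.4.2]{stanley} states that then
$W^{(m+1)}(s)=m!\,[v^m]\,\varphi(v)^{-m-1}$. Since
$\varphi(-3yu)=9y(1-wu+yu^2)$, this reads
$$
W^{(m+1)}(s)=\frac{m!\,H_m}{9y(-27y^2)^m}
=\frac1{9y(3y-2)}\cdot\frac{m!\,L_m}{(-\kappa s)^m}.
$$
Substitution in~\eqref{ode} gives~\eqref{rec}.
\end{proof}

The numbers $L_0,L_1$ form a basis of $\QQ+\QQ y$ over $\QQ$, and the
three coefficients in~\eqref{rec} are non-zero rationals. By induction,
any two of $L_{m-1},L_m,L_{m+1}$ form a basis of the same space. We may
therefore define $p_n,q_n\in\QQ$ for $n\ge0$ by
\begin{equation}\label{def_pq}
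q_ny-p_n=(Ds^2)^nL_{2n+1}=D^n(y-1)^{2n+1}\frac{H_{2n+1}}w,
\end{equation}
and these numbers satisfy
\begin{equation}\label{det}
p_nq_{n+1}\ne p_{n+1}q_n.
\end{equation}

\section{Divisibility of $p_n$ and $q_n$}

We write $\{\cdot\}$ for the fractional part. Theorem~\ref{th1} needs only
the first claim of the next lemma.

\begin{lemma}\label{lem_int}
The numbers $p_n$ and $q_n$ are integers. Both are divisible by every
prime $\ell$ with $\{(2n+1)/\ell\}\ge2/3$.
\end{lemma}

\begin{proof}
Let $m=2n+1$. Expanding
$(1-wu+yu^2)^{-m-1}=\sum_i\binom{m+i}{i}(wu-yu^2)^i$ gives
$$
H_m=\sum_{j=0}^nM_j\,w^{m-2j}(-y)^j,\qquad
M_j=\frac{(2m-j)!}{m!\,j!\,(m-2j)!}\in\ZZ.
$$
So $q_ny-p_n=D^nR(y)$, where
$$
R(Y)=(Y-1)^{2n+1}\sum_{j=0}^nM_j(3Y+1)^{n-j}(-Y)^j
$$
has integer coefficients and degree at most $3n+1$. Repeated division by
the monic polynomial $Y^3-Y^2$ gives $R=\sum_{i=0}^nR_i\cdot(Y^3-Y^2)^i$
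with $R_i\in\ZZ[Y]$ of degree at most $2$. As $y^3-y^2=b/D$, it follows
that $D^nR(y)\in\ZZ+\ZZ y+\ZZ y^2$. The numbers $1,y,y^2$ are linearly
independent over $\QQ$, so $p_n,q_n\in\ZZ$.

Now let $\{m/\ell\}\ge2/3$. Since
$2\{j/\ell\}+\{(m-2j)/\ell\}\ge\{m/\ell\}$, we have
$$
\Big\{\frac m\ell\Big\}+\Big\{\frac j\ell\Big\}
+\Big\{\frac{m-2j}\ell\Big\}\ge\frac32\Big\{\frac m\ell\Big\}\ge1.
$$
By Legendre's formula, $v_\ell(M_j)$ is at least the integer part of the
left hand side. Hence $\ell$ divides every $M_j$, and the previous
argument applies to $R/\ell$.
\end{proof}

\section{Upper bounds on $q_n$ and on $q_ny-p_n$}

\begin{lemma}\label{lem_size}
For all $n\ge0$ one has $|q_n|\le7Q^n$ and $|q_ny-p_n|\le\frac12E^{-n}$.
\end{lemma}

\begin{proof}
Let $B_m$ be the coefficient of $y$ in $L_m\in\QQ+\QQ y$. By
Lemma~\ref{lem_rec}, $B_0=3$, $B_1=2$ and
$|B_{m+1}|\le2|B_m|+|\kappa||B_{m-1}|$. Hence $|B_m|\le3r^m$, where
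$r=1+\sqrt{1+|\kappa|}$ is the positive root of $r^2=2r+|\kappa|$. We have
$r^2\le4+2|\kappa|$, and $3r<7$ because $|\kappa|<0.15$. Thus
$$
|q_n|\le3r\,(|D|s^2r^2)^n\le7\big(|D|(16+108z+54|z|)\big)^n=7Q^n.
$$

Next, $|w-2|=3\delta/(w+2)\le\delta$. So for complex $u$ with
$|u|\le1/3$,
$$
|1-wu+yu^2|\ge|1-u|^2-\delta|u|-\delta|u|^2\ge\frac49(1-\delta).
$$
Cauchy's inequality gives $|H_m|\le3^m\big(\frac49(1-\delta)\big)^{-m-1}$.
Put $\eta=27\delta/(4(1-\delta))$, which is less than $0.21$.
By~\eqref{def_pq} and $w>1$,
$$
|q_ny-p_n|\le\frac{9\eta}{4(1-\delta)}\,(|D|\eta^2)^n
\le\frac12(|D|\eta^2)^n.
$$
Finally, \eqref{delta} gives $(1-\delta)^6\ge1-6\delta\ge1-7|z|$ and
\[
|D|\eta^2\le\frac{27^2|D|z^2}{16(1-\delta)^6}
\le\frac{(27b)^2}{16|D|(1-7|z|)}=\frac1E.\qedhere
\]
\end{proof}

\section{From the approximations to the exponent}\label{sec_exp}

\begin{lemma}\label{lem_folk}
Let $U,V>1$ and $n_0\ge0$. Suppose that for all $n\ge n_0$ the integers
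$p'_n,q'_n$ satisfy $|q'_n|\le7U^n$, $|q'_ny-p'_n|\le\frac12V^{-n}$ and
$p'_nq'_{n+1}\ne p'_{n+1}q'_n$. Then for every integer $q\ge V^{n_0}$,
$$
\|qy\|>\frac1{14U^2}\,q^{-\log U/\log V}.
$$
\end{lemma}

\begin{proof}
Write $\|qy\|=|qy-p|$ and take $n=\lceil\log q/\log V\rceil\ge n_0$. For
some $i\in\{n,n+1\}$ the integer $pq'_i-qp'_i$ is non-zero. Then
$$
1\le|pq'_i-qp'_i|\le|q'_i|\,\|qy\|+q\,|q'_iy-p'_i|
\le7U^{n+1}\|qy\|+\frac12.
$$
It remains to note that $U^{n-1}<q^{\log U/\log V}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
By~\eqref{det} and Lemmas~\ref{lem_int} and~\ref{lem_size}, the numbers
$p_n,q_n$ satisfy the hypotheses of Lemma~\ref{lem_folk} with $U=Q$, $V=E$
and $n_0=0$. This proves~(a).

For~(b), let $\Pi_m$ be the product of the primes $\ell$ with
$\{m/\ell\}\ge2/3$. These are the primes in the disjoint intervals
$\big(\frac mi,\frac{3m}{3i-1}\big]$, $i\ge1$, whose lengths are
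$\frac m{i(3i-1)}$. We use the prime number theorem in the effective form
$|\sum_{\ell\le X}\log\ell-X|<X/(2\log X)$ for $X\ge563$,
see~\cite[Theorem~4]{rs}. Fix $\beta\in(1,\gamma)$ and choose $I$ with
$\sum_{i\le I}\frac1{i(3i-1)}>\log\beta$. Counting the primes in the first
$I$ intervals gives a computable $n_0$ such that
$\Pi_{2n+1}\ge\beta^{2n}$ for $n\ge n_0$.

By Lemma~\ref{lem_int}, $p_n/\Pi_{2n+1}$ and $q_n/\Pi_{2n+1}$ are
integers. They satisfy the hypotheses of Lemma~\ref{lem_folk} with
$U=Q/\beta^2$ and $V=\beta^2E$. Since $x=ty$, we get
$\leff(x)\le1+\log U/\log V$. Letting $\beta\to\gamma$ proves~(b).
\end{proof}

\end{document}
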